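\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\let\eps\varepsilon
\let\subset\subseteq
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gr}{\cG^{(r)}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\tpl}[1]{\mathbf{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title[Tight Hamilton cycles in almost optimal time]{Finding tight Hamilton
cycles in random hypergraphs in almost optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a deterministic algorithm which finds a tight Hamilton cycle in a
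random $r$-uniform hypergraph with edge probability
$p\ge C(\log n/\log\log n)^2/n$ in time $O(n/p+n^{\eps}p^{-r/2-1})$, and
thus in time $O(n^{r/2+1+\eps})$. The algorithm of Allen, Koch, Parczyk and
Person takes time $O(n^r)$ and needs $p\ge C\log^3n/n$.

We also prove that the exponent $r/2+1$ is best possible: for
$p=n^{-1+o(1)}$ every algorithm has to inspect $n^{r/2+1-o(1)}$ potential
edges. For $r=3$ our bounds determine the optimal exponent throughout the
range of the algorithm.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Hamilton cycles in the random graph $G(n,p)$ can be found very efficiently.
Bollob\'as, Fenner and Frieze~\cite{BFF} showed that polynomial time
suffices as soon as such a cycle is likely to exist. An algorithm must read
about $n/p$ entries of the adjacency matrix merely to see $n$ edges, and this
simple bound turns out to be the truth. Alon and Krivelevich~\cite{AK}
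achieved expected time $(1+o(1))n/p$ for $p\ge70n^{-1/2}$, and Ferber,
Krivelevich, Sudakov and Vieira~\cite{FKSV} proved that, right down to the
hamiltonicity threshold, it is enough to uncover $(1+o(1))n$ edges.

We study the same problem in the random $r$-uniform hypergraph $\Gr(n,p)$,
in which the $r$-subsets of $[n]$ are edges independently with
probability~$p$. A \emph{tight Hamilton cycle} is a cyclic ordering of $[n]$
in which any $r$ consecutive vertices form an edge. Dudek and
Frieze~\cite{DF} showed that the threshold for its appearance has order $1/n$
for $r\ge3$, and equals $e/n$ for $r\ge4$; see Narayanan and
Schacht~\cite{NaSch} for the sharp threshold when $r=3$. These results come
from second moment calculations, and Dudek and Frieze asked for an algorithm.

The first one is due to Allen, B\"ottcher, Kohayakawa and
Person~\cite{ABKP}. It is randomised, works for $p\ge n^{-1+\eps}$, and takes
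time $n^{O(1/\eps^2)}$. Nenadov and \v{S}kori\'c~\cite{NS} reached
$p\ge C\log^8n/n$ in quasipolynomial time. Allen, Koch, Parczyk and
Person~\cite{AKPP} improved on both results with a deterministic algorithm
for $p\ge C\log^3n/n$. Its running time is $O(n^r)$, that is, linear in the
size of the input. We show that it suffices to look at a polynomially small
part of the input, even for somewhat smaller~$p$.

Our algorithms are given $n$ and $p$, and can \emph{query} in unit time
whether a given $r$-set is an edge. As usual, a.a.s.\ means with probability
tending to~$1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
For each integer $r\ge3$ and each $\eps>0$ there are a constant $C$ and a
deterministic algorithm with running time
\[
  O\big(n/p+n^{\eps}p^{-r/2-1}\big)
\]
which for any $C(\log n/\log\log n)^2/n\le p\le1$ a.a.s.\ finds a tight
Hamilton cycle in $\Gr(n,p)$.
\end{theorem}

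This running time is always $O(n^{r/2+1+\eps})$, and it is $O(n/p)$ for
$p\ge n^{-2(1-\eps)/r}$. The graph case might suggest that time $O(n/p)$ is
always enough. Our second theorem shows that it is not.

\begin{theorem}\label{thm:lower}
Let $r\ge3$ and $1/n\le p\le1/2$. In each of the following cases, a
randomised algorithm which makes at most $T$ queries, and may use unlimited
computation, outputs a tight Hamilton cycle of $\Gr(n,p)$ with probability
$o(1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{low:a} $T=o(n/p)$.
\item\label{low:b} $p\le n^{-1+1/(7r)}$ and $T\le n^{r/2+1}(np\log n)^{-4r}$.
\item\label{low:c} $r=3$ and $T=o(p^{-5/2}/\log n)$.
\end{enumerate}
\end{theorem}

Suppose that $p\gg(\log n/\log\log n)^2/n$. By the two theorems, the optimal
exponent of $n$ in the running time is exactly $r/2+1$ when
$p=n^{-1+o(1)}$. For $r=3$ and $p=n^{-\alpha+o(1)}$ it is exactly
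$\max(1+\alpha,5\alpha/2)$, for every $0\le\alpha\le1$. Whether polynomial
time suffices for $p=C/n$ remains open.

\smallskip
\paragraph{\bf Organisation.}
Section~\ref{sec:proof} contains an outline of the algorithm, the statements
of our lemmas, and the deduction of Theorem~\ref{thm:main}. The lemmas are
proved in Sections~\ref{sec:connect}--\ref{sec:cover}.
Section~\ref{sec:lower}, which can be read independently of these, contains
the proof of Theorem~\ref{thm:lower}. Open problems are collected in
Section~\ref{sec:conclude}.

\section{Lemmas and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation}
Throughout, $r\ge3$ is fixed, $\gamma>0$ is a small constant and $n$ is
large. In $n^{O(\gamma)}$ the implied constant depends only on~$r$. We put
\[
  L:=\log n/\log\log n\qquad\text{and}\qquad
  \lambda:=\big\lceil(\log n)^{3/2}/p\big\rceil\,.
\]
In the range of Theorem~\ref{thm:main} we have $\lambda=o(n)$.

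A \emph{tight path} is a sequence of distinct vertices any $r$ consecutive
ones of which form an edge. By a \emph{tuple} we always mean a sequence of
$r-1$ distinct vertices, and $\rev{\tpl a}$ denotes the reverse of~$\tpl a$.
The first and the last $r-1$ vertices of a path form its \emph{start} and
\emph{end tuple}.

Let $\tpl a_0,\dots,\tpl a_q$ be disjoint tuples. They form a \emph{tight
chain} if $\tpl a_{i-1}\tpl a_i$ is a tight path for each $i\in[q]$, so that
their concatenation is a tight path. They form a \emph{spike chain} (a spike
path in~\cite{AKPP}) if $\rev{\tpl a_{i-1}}\tpl a_i$ is a tight path for each
$i\in[q]$. The latter condition is symmetric in $\tpl a_{i-1}$ and
$\tpl a_i$. A chain of either type has \emph{length} $q$ and $q(r-1)$ edges.
We call the $\tpl a_i$ its \emph{blocks}, and those with $0<i<q$ its
\emph{inner} blocks. A chain can be built from either end one vertex at a
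time, with each new vertex creating exactly one edge.

An $r$-set is \emph{exposed} once it has been queried.

\subsection{Outline of the proof}
We follow the reservoir method of~\cite{ABKP,AKPP}. First we build a tight
path which can give up any subset of a prescribed set $R$ without changing
its ends. Then we extend this path through all other vertices and close it,
borrowing vertices from $R$ when necessary. For small $p$ the set $R$ has
size $m\approx1/p$, and the first task requires about $m$ connections between
prescribed pairs of tuples. There are two new ingredients.

The first saves time. A single connection can be found by searching from both
ends until each search has reached about $m^{(r-1)/2}$ tuples, at a cost of
$m$ queries per tuple. We make all connections through one common network
instead. We fix slightly more than $m$ tuples as hubs, and explore only about
$m^{r/2-1}$ tuples around each. This joins every hub to a few others, and the
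resulting network expands so well that all pairs can be routed through it in
a bounded number of hops. (Sharing work through special points is a familiar
device in collision search, see~\cite{vOW}.)

The second allows for smaller $p$. A greedy path borrows about $m\log n$
vertices while collecting the last uncovered ones. We grow many competing
paths and keep those which make progress, and so borrow only $O(m)$.

\subsection{Lemmas}
All algorithms below are deterministic and run on $\cG=\Gr(n,p)$. The sets
and tuples in the statements are fixed in advance. We may also apply a lemma
to the outcome of earlier steps, provided that the relevant $r$-sets are
still unexposed.

A \emph{greedy step} into a set $Y$ tries to extend a tight path with end
tuple $\tpl a$. It queries $\tpl a\cup\{y\}$ for the vertices $y\in Y$ off
the path, one by one, and appends the first $y$ which gives an edge. Such an
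$r$-set cannot contain an earlier end tuple of the path, so steps from
different end tuples never expose the same $r$-set. If at least $\lambda$
vertices are available, the step fails with probability at most
$e^{-p\lambda}=o(1/n)$. Each successful query lengthens the path, so a.a.s.\
all greedy steps along one path take time $O(n/p)$ in total. Our first lemma
is a variant of an argument from~\cite{AKPP}.

\begin{lemma}[Greedy lemma]\label{lem:greedy}
Let $g\ge0$ be an integer. Let the tuple $\tpl u$ and the sets $Z$ and $Y$ be
disjoint, with $|Y|\ge g|Z|+2\lambda$. By greedy steps one can a.a.s.\ extend
$\tpl u$ to a tight path which uses all of $Z$ and at most $g|Z|+\lambda$
vertices of~$Y$. A step into $Z$ is attempted only when the last $g$ vertices
of the path lie in~$Y$, and all other steps are into~$Y$.
\end{lemma}

The next lemma joins two families of tuples. Given a type of chain, a length
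$q$, and disjoint sets $X^-,X^0,X^+$, a \emph{leg} is a chain
$\tpl a_0,\dots,\tpl a_q$ of this type such that $\tpl a_{\lfloor q/2\rfloor}$
lies in $X^0$, the earlier inner blocks lie in $X^-$, and the later ones lie
in~$X^+$.

\begin{lemma}[Joining lemma]\label{lem:join}
There is $c=c(r)>0$ such that the following holds. Let $N\ge n^\gamma$ and
$1\le t\le N$, put $d:=pN$, $\theta:=9r/d$ and $\ell:=q(r-1)$, and suppose
that $\theta\le1/2$, $\ell\le\log^2n$ and
\begin{equation}\label{eq:length}
  \theta^{\ell-3r^2}\le tN^{1-r}\,.
\end{equation}
Let $S,S',X^-,X^0,X^+$ be disjoint sets of size at most $N$, the last three
of size at least $N/2$. Let $A$ and $B$ be families of tuples in $S$ and $S'$
respectively.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{join:i} If $|A|,|B|\ge t$, then with probability at least
$1-e^{-ctd}$ there is a leg from $A$ to $B$.
\item\label{join:ii} If $|A|,|B|\le M$, then the expected number of legs from
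$A$ to $B$ is at most $M^2d^\ell N^{1-r}$, and they can be listed in expected
time $O\big((MNd^{\ell/2+r}+M^2d^\ell N^{1-r})\log^3n\big)$, exposing only
edges of potential legs.
\end{enumerate}
\end{lemma}

From legs we assemble the network described in the outline.

\begin{lemma}[Connection lemma]\label{lem:connect}
There is an integer $K=K(r,\gamma)$ such that the following holds for either
type of chain. Let $N\ge n^\gamma$ satisfy $L^2\le pN\le n^{2\gamma}$, and
let $k\le N/(KL)$. Let $W$ be a set of $KN$ vertices, and let
$\tpl u_1,\tpl v_1,\dots,\tpl u_k,\tpl v_k$ be disjoint tuples outside~$W$.
Then a.a.s.\ one can find in time $N^{r/2+1}n^{O(\gamma)}$ vertex disjoint
chains from $\tpl u_i$ to $\tpl v_i$, $i\in[k]$, with inner blocks in $W$,
all of the same odd length at most $KL$. Every $r$-set exposed meets $W$ and
lies in $W\cup\bigcup_i(\tpl u_i\cup\tpl v_i)$.
\end{lemma}

Two applications of Lemma~\ref{lem:connect} will give the reservoir.

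\begin{lemma}[Reservoir lemma]\label{lem:reserve}
There is $K'=K'(r,\gamma)$ such that the following holds. Let $R$ and $X$ be
disjoint sets with $|R|\ge n^\gamma$, $1\le p|R|\le n^{3\gamma/2}$ and
$|X|\ge K'L^2|R|$. Then a.a.s.\ one can find in time
$O(n/p)+|R|^{r/2+1}n^{O(\gamma)}$ a tight path $P$ with
$R\subset V(P)\subset R\cup X$, whose start and end tuples lie in $X$, and
which has the following property. Given any $R'\subset R$, one can compute in
time $O(n)$ a tight path $P(R')$ on $V(P)\setminus R'$ with the same start
and end tuples as~$P$. Every $r$-set exposed lies in $R\cup X$ and has at
most one vertex in~$R$.
\end{lemma}

The last lemma collects the final uncovered vertices.

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $m\ge\max(1/p,n^\gamma)$ be an integer. Let the tuple $\tpl u$ and the
sets $Z$ and $R$ be disjoint, with $|Z|=\lambda$ and $|R|=700m$. Then
a.a.s.\ one can find in time $O(n/p+m^2n^\gamma)$ at least $\log\log n$ tight
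paths in $\tpl u\cup Z\cup R$ with distinct end tuples, each of which starts
with $\tpl u$ and contains~$Z$. Only $r$-sets in $\tpl u\cup Z\cup R$ are
exposed.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sl Constants:} Choose $\gamma$ small in terms of $r$ and $\eps$, take $K'$
from Lemma~\ref{lem:reserve}, and let $K_0\ge18r$ be an integer with
\begin{equation}\label{eq:K0}
  (r-1)\log(9r)\le\gamma\log\big(K_0/(9r)\big)\,.
\end{equation}
Put $m:=\lceil\max(1/p,n^\gamma)\rceil$ and $t:=\lceil\log\log n\rceil$, so
that $1\le pm\le2n^\gamma$. Partition $[n]$ into sets $R_1,R_2,R_3,X,X',Y$
such that, with $R:=R_1\cup R_2\cup R_3$,
\begin{gather*}
  |R_1|=700m\,,\qquad|R_2|=m\,,\qquad|R_3|=3K_0m\,,\\
  |X|=\lceil K'L^2|R|\rceil\,,\qquad|X'|=\lfloor n/10\rfloor\,.
\end{gather*}
If $C$ is large enough, then $|R|+|X|\le n/10$ and hence $|Y|\ge4n/5$. Each
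of the following steps succeeds a.a.s.

\smallskip
{\sl Step 1:} Apply Lemma~\ref{lem:reserve} to $R$ and $X$ to obtain the
path~$P$.

\smallskip
{\sl Step 2:} We give the path $t$ alternative beginnings. Extend $P$
backwards by $\lceil n^\gamma\rceil+r$ greedy steps into~$X'$. At least
$n^\gamma$ of the successive start tuples lie in~$X'$. For each such tuple
$\tpl y$ expose all sets $\tpl y\cup\{x\}$ with $x\in R_2$. Since $p\ge1/m$,
at least $t$ of them are edges with probability at least
\[
  \tbinom mt m^{-t}(1-1/m)^{m-t}\ge t^{-t}/e=n^{-o(1)}\,,
\]
independently for different $\tpl y$. So a.a.s.\ this happens for some
$\tpl y$. Shorten the path to a path $P'$ which starts with $\tpl y$. Let $B$
consist of the start tuples of $t$ tight paths $xP'$ with $x\in R_2$. This
step takes time $O(n/p+mn^\gamma)$.

\smallskip
{\sl Step 3:} Apply Lemma~\ref{lem:greedy} with $g=1$ to extend $P'$ forwards
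through all of $(X\cup X')\setminus V(P')$, using at most $n/5+\lambda$
vertices of~$Y$. Continue with greedy steps into $Y$ until the set $Z$ of
unused vertices of $Y$ has size exactly~$\lambda$. All $r$-sets queried here
meet $Y$, so they were not exposed before. The resulting path ends with a
tuple $\tpl u\subset Y$.

\smallskip
{\sl Step 4:} No $r$-set in $\tpl u\cup Z\cup R_1$ has been exposed so far.
Indeed, those exposed in Steps~1 and~2 meet $X\cup X'$, and those exposed in
Step~3 contain an end tuple which precedes~$\tpl u$. Lemma~\ref{lem:cover},
applied with $R_1$, yields $t$ continuations of our path which cover~$Z$. Let
$A$ be the family of their $t$ end tuples.

\smallskip
{\sl Step 5:} Apply Lemma~\ref{lem:join} for tight chains with $N:=K_0m$,
where $X^-,X^0,X^+$ are three equal parts of $R_3$, and $S\subset Y\cup R_1$
and $S'\subset X'\cup R_2$ are the sets of vertices occurring in $A$ and~$B$.
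Edges of potential legs meet $R_3$ and avoid $X$, so they are unexposed. We
have $K_0\le d\le2K_0n^\gamma$. Let $q$ be minimal with
$\theta^{\ell-3r^2}\le N^{1-r}$. Then $(9r)^\ell=O(n^\gamma)$
by~\eqref{eq:K0}, and so
\[
  d^\ell=(9r)^\ell\theta^{-\ell}\le N^{r-1}n^{O(\gamma)}\,.
\]
As $t\to\infty$, a.a.s.\ there is a leg from $A$ to $B$. By Markov's
inequality we a.a.s.\ find it in time $m^{(r+1)/2}n^{O(\gamma)}$.

\smallskip
The ends of this leg select one continuation from Step~4 and one vertex $x$
from Step~2. We obtain a cyclic sequence which contains every vertex, and in
which any $r$ consecutive terms form an edge. The repeated vertices form a
set $R'\subset R$, and each of them occurs once on $P$ and once elsewhere.
Replacing $P$ by $P(R')$ gives a tight Hamilton cycle.

A.a.s.\ the total time is $O(n/p)+m^{r/2+1}n^{O(\gamma)}$. Since
$m\le2n^\gamma/p$, this is within the claimed bound if $\gamma$ is small. We
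abort the algorithm if it exceeds that bound.
\end{proof}

\section{Proofs of the joining and connection lemmas}\label{sec:connect}

{\bf Preliminaries.}
Besides the usual Chernoff bounds we need Janson's inequality
(see~\cite[Chapter~2]{JLR}) in the following form. Let $(P_i)$ be a finite
family of sets of $r$-sets, let $\mu:=\sum_ip^{|P_i|}$, and let
$\Delta:=\sum p^{|P_i\cup P_j|}$, where the sum is over all ordered pairs
$(i,j)$ with $P_i\cap P_j\ne\emptyset$, including those with $i=j$. Then
\begin{equation}\label{eq:janson}
  \Prob\big(\text{no $P_i$ is contained in $\cG$}\big)
  \le\exp\big(-\mu^2/(2\Delta)\big)\,.
\end{equation}
This inequality also underlies the connection lemmas
of~\cite{ABKP,AKPP,NS}.

\begin{proof}[Proof of Lemma~\ref{lem:join}]
We start with~\ref{join:ii}. A leg has $\ell$ edges and $\ell-r+1$ inner
vertices, which gives the bound on the expected number of legs. We grow all
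partial legs from $A$, vertex by vertex, up to and including the block in
$X^0$, and do the same backwards from~$B$. On each side there are in
expectation at most $Md^i$ partial legs with $i$ edges. We only need
$i\le\ell/2+r$, and extending a partial leg takes at most $N$ queries. Now we
sort both lists by the block in~$X^0$. As $X^-$ and $X^+$ are disjoint, the
matching pairs are exactly the legs.

For~\ref{join:i} we may assume that $|A|=|B|=t$. Number the positions in a
leg by $2-r,\dots,\ell$, block by block. For $j\in[\ell]$ let $e_j$ be the
set of positions of the edge whose last position is~$j$. For both types of
chain,
\begin{equation}\label{eq:edges}
  \{j-1,j\}\subset e_j\subset\{j-2r+3,\dots,j\}\,,
\end{equation}
and each position shares an edge with at most $3r$ positions. Only the first
$r-1$ edges meet the first block, and only the last $r-1$ meet the last
block.

Fix a potential leg $P$ from $A$ to $B$, and let $P'$ be a uniformly random
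one. For $\emptyset\ne J\subset[\ell]$ let $\psi(J)$ be $p^{-|J|}$ times the
probability that, for every $j\in J$, the $j$th edge of $P'$ is an edge
of~$P$. For the family of all potential legs we have
$\Delta/\mu^2\le\max_P\sum_J\psi(J)$. By~\eqref{eq:janson} it suffices to
prove
\begin{equation}\label{eq:goal}
  \sum_Jt\,\psi(J)=O(\theta)\,,
\end{equation}
where here and below the implied constants depend only on~$r$.

Let $J$ consist of $\rho$ maximal runs of consecutive integers. Call a gap
between two runs \emph{long} if it omits at least $2r$ integers. Put
$V_J:=\bigcup_{j\in J}e_j$ and $x:=|V_J|-|J|-(r-1)$. We go through $J$ in
increasing order and use~\eqref{eq:edges}. The first edge contributes $r$
positions, every other edge at least one new position, and the first edge
after a gap at least two, or $r$ if the gap is long. Hence
\begin{equation}\label{eq:excess}
  x\ge\rho-1\,,\qquad\text{and $x\ge\rho+r-3$ if there is a long gap.}
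\end{equation}
Suppose that $V_J$ meets $\eta\in\{0,1,2\}$ of the two outer blocks, in
$\sigma$ positions altogether. Let $\kappa\le\rho$ be the number of
components of the hypergraph $\{e_j\colon j\in J\}$ which meet neither of
them.

The probability that $s\ge1$ given positions of the first block of $P'$ carry
vertices of $P$ is $O(N^{r-1-s}/t)$, because only $O(N^{r-1-s})$ tuples in
$S$ have this property. The same holds for the last block. Next we reveal the
inner positions of $V_J$ in such an order that all but $\kappa$ of them share
some $e_j$, $j\in J$, with a position revealed before. Each of these vertices
is uniform in a set of size at least $N/3$. It has at most $3r$ admissible
values, or at most $\ell$ in the $\kappa$ exceptional cases. There are
$|J|+r-1+x-\sigma$ inner positions, so
\[
  \psi(J)=O\Big(p^{-|J|}\,N^{\eta(r-1)-\sigma}t^{-\eta}\,
  \ell^\kappa(9r/N)^{|J|+r-1+x-\sigma}\Big)\,,
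\]
and therefore
\begin{equation}\label{eq:psi}
  t\,\psi(J)=O\Big(\theta^{|J|}\,\ell^\kappa\,(9r/N)^x\,
  (N^{r-1}/t)^{\eta-1}\Big)\,.
\end{equation}

First consider the sets $J$ with $\eta=2$, $\rho\le r$ and no long gap. They
satisfy $|J|\ge\ell-2r^2$, so $\theta^{|J|}N^{r-1}/t\le\theta$
by~\eqref{eq:length}. There are $O(1)$ of them with $\rho=1$, and these have
$\kappa=0$. There are $O(\ell^{2r})$ others, and these have $x\ge1$. Together
they contribute $O(\theta+\theta\ell^{3r}/N)=O(\theta)$ to~\eqref{eq:goal}.

For every remaining $J$, \eqref{eq:psi} gives
$t\,\psi(J)=O\big(\theta^{|J|}\ell^\kappa(9r/N)^y\big)$, where $y$ is $x+1$,
$x$ or $x-r+1$ according as $\eta$ is $0$, $1$ or~$2$. By~\eqref{eq:excess}
we have $y\ge\max(0,\rho-r)$, and $y=0$ is possible only if
$\rho=\eta\in\{1,2\}$. In that case every run meets an outer block, so
$\kappa=0$ and there are $O(1)$ sets $J$ with given run lengths. These sets
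contribute $O(\theta)$. Finally, the sum of $\theta^{|J|}$ over all $J$ with
$\rho$ runs is at most $(2\theta\ell)^\rho\le2\theta\ell^\rho$. So the sets
with $y\ge1$ contribute
\[
  O\Big(\theta\sum_{\rho\ge1}\ell^{2\rho}(9r/N)^{\max(1,\rho-r)}\Big)
  =o(\theta)\,.
\]
This proves~\eqref{eq:goal}.
\end{proof}

{\bf Idea.}
With $t=N$, the failure probability in Lemma~\ref{lem:join} is small enough
for a union bound over all sets of vertices which earlier connections might
have used. So any $N$ hubs remain joined to any $N$ hubs of the next level,
whatever we have done before. As a level has about $N^{1+\gamma}$ hubs, this
amounts to expansion by a factor of about $N^\gamma$. We pass from sets of
tuples to single tuples by repeated pigeonholing, in the manner of
Montgomery~\cite{Mont}.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
{\sl Setup:} Let $h$ be the least odd integer with $h\ge2/\gamma+1$, and put
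$K:=10rh$ and $g:=\lfloor N^\gamma\rfloor$. Then
$\lfloor g/2\rfloor^{h-1}\ge N$. With the notation of Lemma~\ref{lem:join},
let $q$ be the least odd integer satisfying~\eqref{eq:length} for $t=N$.
Since $1/\theta\ge\log n$ and $d\le n^{2\gamma}$, we have
\begin{equation}\label{eq:dl}
  \ell\le rL\qquad\text{and}\qquad
  d^\ell=(9r)^\ell\theta^{-\ell}\le N^{r-2}n^{O(\gamma)}\,.
\end{equation}
Choose disjoint $N$-sets $S_0,\dots,S_h$ and $X_j^-,X_j^0,X_j^+$, $j\in[h]$,
in~$W$. Let $H_0$ and $H_h$ consist of all tuples in $S_0$ and $S_h$
respectively. For $0<j<h$ identify $S_j$ with $\mathbb Z_N$ and define the
family of \emph{hubs}
\[
  H_j:=\big\{\big(x,x+y,\dots,x+(r-2)y\big)\colon
  x\in\mathbb Z_N,\ y\in[g]\big\}\,,
\]
which has size $gN$. For every $0\le j\le h$, each vertex of $S_j$ lies in a
fraction $(r-1)/N$ of the members of~$H_j$.

A \emph{$j$-leg} is a leg from $H_{j-1}$ to $H_j$ with respect to
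$X_j^-,X_j^0,X_j^+$. A \emph{route} for $i\in[k]$ consists of a chain of
length one from $\tpl u_i$ to $H_0$, then a $1$-leg, \dots, an $h$-leg, and
finally a chain of length one from $H_h$ to $\tpl v_i$, each piece starting
with the last block of the previous piece. It is a chain of odd length
$hq+2\le KL$.

\smallskip
{\sl Algorithm:} We list all chains of length one from the $\tpl u_i$ to
$H_0$ and from $H_h$ to the~$\tpl v_i$. Then we list all $j$-legs for every
$j\in[h]$, where in $H_0$ and $H_h$ we use only the tuples just found.
Finally, for $i=1,\dots,k$ in turn we select the lexicographically first
route for $i$ which is disjoint from the routes selected before.

The first lists have expected size at most $2kd^{r-1}$ and take expected time
$N^2n^{O(\gamma)}$. So a.a.s.\ we can apply
Lemma~\ref{lem:join}\ref{join:ii} with $M=Nn^{O(\gamma)}$. By~\eqref{eq:dl}
and Markov's inequality, a.a.s.\ we list $Nn^{O(\gamma)}$ legs in time
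$N^{r/2+1}n^{O(\gamma)}$. Selecting a route is a search in the layered
digraph formed by the listed pieces which avoid the used vertices. All $k$
searches together take time $N^2n^{O(\gamma)}$.

\smallskip
{\sl Analysis:} It remains to show that a.a.s.\ a route is always available.
Call $U\subset W$ \emph{small} if it contains at most $N/(4r)$ vertices of
each $S_j$ and at most half of each of $X_j^-,X_j^0,X_j^+$. As
$k\le N/(KL)$, the set of vertices of $W$ on selected routes is always small.
Given a small $U$, call a tuple or a leg \emph{free} if it avoids~$U$. At
least three quarters of each $H_j$ are free.

By Lemma~\ref{lem:join}\ref{join:i} and $d\ge L^2$, the following property of
$\cG[W]$ fails with probability at most $h2^{3N}N^{2rN}e^{-cNd}=o(1)$.
\begin{enumerate}[label=$(\ast)$]
\item For every small $U$, every $j\in[h]$, and all families
$A\subset H_{j-1}$ and $B\subset H_j$ of $N$ free tuples each, there is a
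free $j$-leg from $A$ to~$B$.
\end{enumerate}
Assume $(\ast)$ and fix a small $U$. A tuple \emph{reaches} another one if a
sequence of free legs leads from the first to the second. A free tuple of
$H_0$ is \emph{good} if it reaches at least $N^{r-1}/2$ tuples of~$H_h$.

\begin{claim}\label{cl:good}
At least $N^{r-1}/2$ tuples are good.
\end{claim}
\begin{proof}
It suffices to find a good tuple in an arbitrary family $A_0\subset H_0$ of
$N$ free tuples. Suppose that $0<j<h$ and that the members of
$A_{j-1}\subset A_0$ together reach at least $N$ tuples of $H_{j-1}$, as is
trivially the case for $j=1$. By $(\ast)$ they reach at least
$3gN/4-N\ge gN/2$ tuples of~$H_j$. Split $A_{j-1}$ as evenly as possible into
$\lfloor g/2\rfloor$ parts. Some part $A_j$ reaches at least $N$ tuples
of~$H_j$. By the choice of $h$, the family $A_{h-1}$ consists of a single
tuple. By $(\ast)$ this tuple reaches all but at most $N$ of the free tuples
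of $H_h$, so it is good.
\end{proof}

Now fix $i$, and condition on $\cG[W]$ and on the $r$-sets which meet
$\tpl u_{i'}\cup\tpl v_{i'}$ for some $i'<i$. This determines the set $U$
used by the earlier routes, and hence the good tuples. We build a chain of
length one from $\tpl u_i$ to a good tuple vertex by vertex. We require that
after $j$ vertices at least a fraction $2^{-j-1}$ of the $N^{r-1-j}$
completions are good tuples. For $j=0$ this is Claim~\ref{cl:good}. By
averaging, at least $2^{-r}N$ choices of the next vertex maintain the
requirement, and each of them needs one new $r$-set to be an edge. So we fail
with probability at most $r\exp(-2^{-r}d)=o(1/n)$. In the same way, working
backwards from $\tpl v_i$, we find a chain of length one to $\tpl v_i$ from
one of the at least $N^{r-1}/2$ tuples reached by this good tuple. This gives
a route for $i$ which avoids $U$, and a union bound over $i$ completes the
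proof.
\end{proof}

\section{Proof of the reservoir lemma}\label{sec:reserve}

The structure which makes a vertex optional is, up to notation, that
of~\cite{ABKP,AKPP}. We build all copies of it simultaneously.

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
Take $K$ from Lemma~\ref{lem:connect}, and put $K':=3K^3$ and
$N:=\lceil K^2L^2|R|\rceil$, so that $L^2\le pN\le n^{2\gamma}$. Choose
disjoint sets $X_1,X_2,X_3\subset X$ with $|X_1|=\lceil L^2|R|\rceil$ and
$|X_2|=|X_3|=KN$. Note that $\lambda=o(|X_1|)$, because $p|R|\ge1$.

Starting from any tuple in $X_1$, apply Lemma~\ref{lem:greedy} with $g=2r-2$,
with $Z=R$, and with the rest of $X_1$ as~$Y$. Then make $r-1$ further greedy
steps into~$X_1$. Each $r$-set exposed has at most one vertex in~$R$. The
resulting path contains disjoint tight paths $\rev{\tpl a}\,w\,\tpl a'$, one
for each $w\in R$, where $\tpl a$ and $\tpl a'$ are tuples in~$X_1$.

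By Lemma~\ref{lem:connect} with $W=X_2$, we join each of these $|R|$ pairs of
tuples by a spike chain $\tpl a=\tpl a_0,\tpl a_1,\dots,\tpl a_{2s-1}=\tpl a'$,
where $s\le KL$. We read the indices modulo $2s$, so that
$\tpl a'=\tpl a_{-1}$.

Next we use Lemma~\ref{lem:connect} for tight chains, with $W=X_3$. For each
$w\in R$ and $0<i<s$ we ask for a tight path $Q_i$ from $\tpl a_i$ to
$\rev{\tpl a_{-i}}$. We also order $R$, and ask for a tight path from the
tuple $\tpl a_s$ of each $w$ but the last to the tuple $\rev{\tpl a_0}$ of
its successor. These are at most $s|R|\le N/(KL)$ pairs of disjoint tuples.

Let $Q_{-i}$ be the reverse of $Q_i$, which runs from $\tpl a_{-i}$ to
$\rev{\tpl a_i}$. For each $w\in R$ consider the sequences
\begin{align*}
  &\rev{\tpl a_0},\,Q_1,\,Q_{-2},\,Q_3,\,\dots,\,Q_{\pm(s-1)},\,\tpl a_s\,,\\
  &\rev{\tpl a_0},\,w,\,Q_{-1},\,Q_2,\,Q_{-3},\,\dots,\,Q_{\mp(s-1)},\,
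   \tpl a_s\,.
\end{align*}
Every junction is either $\rev{\tpl a_0}\,w\,\tpl a_{-1}$ or of the form
$\rev{\tpl a_i}\tpl a_j$ for consecutive blocks $\tpl a_i,\tpl a_j$ of the
spike chain. So both sequences are tight paths. They have the same start and
end tuples, and their vertex sets differ only in~$w$. We obtain $P(R')$ by
using the first path for each $w\in R'$ and the second for each other
$w\in R$, together with the connections between successive members of~$R$.
Finally we set $P:=P(\emptyset)$.
\end{proof}

\section{Proofs of the greedy and covering lemmas}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Until $Z$ is covered, we attempt a step into $Z$ whenever this is allowed. If
it is not allowed or fails, we make a step into~$Y$. At most $g|Z|$ steps
into $Y$ are made for the first reason. While exactly $j$ vertices of $Z$ are
uncovered, the expected number of failed attempts is at most
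$(1-p)^j/\big(1-(1-p)^j\big)\le1/(pj)$. The sum over all $j$ is
$O(\log n/p)=o(\lambda)$, so a.a.s.\ at most $\lambda$ attempts fail. Then at
least $\lambda$ vertices of $Y$ are always available, and a.a.s.\ no step
into $Y$ fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
If $pm>\log^2n$, then $\lambda=o(m)$. We apply Lemma~\ref{lem:greedy} with
$g=0$ and $Y=R$, and then query all extensions of the path by one unused
vertex of~$R$. A.a.s.\ at least $\log\log n$ of them exist. So assume from
now on that $1\le pm\le\log^2n$.

\smallskip
{\sl Setup:} Put $b:=\lceil(\log n)^{5/4}\rceil$ and $\Lambda:=\log^6n$. We
grow a tree whose \emph{nodes} are tight paths starting with~$\tpl u$. The
root is $\tpl u$, and a child extends its parent by one vertex. Consider a
node with end tuple~$\tpl a$. A vertex $x$ is \emph{blocked} for this node if
the end tuple of some node created so far contains both $x$ and a vertex
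of~$\tpl a$. The \emph{candidates} of the node are the vertices which are
neither blocked nor on its path. To \emph{expand} the node into $Z$ (or $R$),
we query $\tpl a\cup\{x\}$ for all its candidates $x$ in $Z$ (or $R$), and
create a child for each edge found, up to a maximum of three. No node will be
expanded twice.

The last two vertices of a child do not lie together in any end tuple created
before its parent was expanded. So all end tuples are distinct as sets. It
follows that no $r$-set is queried twice: if $\tpl a\cup\{x\}$ had been
queried from another end tuple, that tuple would contain $x$ and a vertex of
$\tpl a$, and $x$ would be blocked.

\smallskip
{\sl Algorithm:} For $j=\lambda-1,\dots,0$ we construct a family $\cP_j$ of
$b$ nodes, each of which misses exactly $j$ vertices of~$Z$. The output
is~$\cP_0$. To begin, query $\tpl u\cup\{z\}$ for all $z\in Z$. A.a.s.\ at
least $b$ edges appear, and $b$ of them give the family $\cP_{\lambda-1}$ of
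children of the root.

A \emph{round} expands the nodes of the current family one after another
until a prescribed number of children has been created, and these children
become the current family. If there are too few, we halt with failure. Put
\[
  k_j:=\lceil\log_2(800m/j)\rceil\ \text{ for $j<100m$}\,,\qquad
  k_j:=0\ \text{ otherwise}\,.
\]
Starting from $\cP_j$, we perform $k_j$ rounds into $R$, each of which
doubles the size of the family. Then one round into $Z$ creates the $b$ nodes
of~$\cP_{j-1}$.

\smallskip
{\sl Analysis:} The number of nodes is at most
$b\lambda+\sum_{j<100m}3200bm/j\le m\log^3n$, which gives the running time.
Each node uses at most $\sum_jk_j\le100m(4+\log_2e)<550m$ vertices of~$R$.

An expansion appends a given vertex with conditional probability at most~$p$.
By Chernoff's bound, a.a.s.\ no vertex is appended more than $2\log^5n$
times. All nodes but the root have at most three children, so a.a.s.\ no
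vertex ever lies in more than $\Lambda$ end tuples. We halt if this bound is
violated. Until then, at most $r^2\Lambda$ vertices are blocked for any node,
and any vertex is blocked for at most $r\Lambda^2$ nodes.

In a round into $R$, and in a round into $Z$ with $j\ge100m$, every node has
at least $50m$ candidates in the relevant set. So it finds three edges with
conditional probability at least $0.9$. By Chernoff's bound the round falls
short with probability $e^{-\Omega(b)}$.

Now consider a round into $Z$ with $j<100m$. The current family has
$Q\ge800bm/j$ nodes. We claim that at most $Q/2$ of them have fewer than
$j/2$ candidates in $Z$ when their turn comes. For $j\ge2r^2\Lambda$ there is
no such node. For smaller $j$, recall that the nodes descend from the $b$
members of $\cP_j$, so together they miss at most $bj$ vertices of~$Z$. These
vertices are blocked for at most $bjr\Lambda^2=o(Q)$ nodes, which proves the
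claim. A node with at least $j/2$ candidates gets a child with conditional
probability at least $1-e^{-j/(2m)}\ge j/(200m)$. Since
$(Q/2)\cdot j/(200m)\ge2b$, this round also falls short with probability
$e^{-\Omega(b)}$.

There are $O(n)$ rounds and $b\gg\log n$, so a.a.s.\ all of them succeed.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

{\bf Preliminaries.}
By fixing its random bits we may assume that the algorithm is deterministic,
and that it never repeats a query. Part~\ref{low:a} is immediate. A.a.s.\ the
algorithm finds fewer than $n/2$ edges, and then a correct output needs at
least $n/2$ unexposed $r$-sets to be edges.

For the other parts, we let the algorithm go on to query the edges of its
output, and then all remaining $r$-sets. The \emph{time} $\tau(e)$ of an
$r$-set $e$ is its position in this sequence of queries. We shall choose an
integer $E$ with $p(T+n)=o(E)$, and let $F$ consist of the first $E$ edges
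found. A.a.s.\ $F$ contains all edges of time at most $T+n$. So it suffices
to show that a.a.s.\ $F$ contains no tight Hamilton cycle.

Fix an integer $w\ge1$. A \emph{window} of a tight path or cycle consists of
$w$ consecutive edges, and its \emph{time} is the least time of these edges.
A tight path in $\cG$ is \emph{descending} if each of its windows contains an
edge of $F$, and the times of its windows do not increase along the path.
Paths without a window, including sequences of fewer than $r$ vertices, are
descending, and so are subpaths of descending paths. A \emph{peak} of a tight
Hamilton cycle is a maximal run of consecutive windows of equal time such
that both neighbouring windows have smaller time.

\smallskip
{\bf Idea.}
Consider the moment at which about $1/(4p)$ vertices of the eventual cycle
are still to be covered. A given set of this size is exponentially unlikely
to split into a few tight paths. So the algorithm must have exponentially
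many choices for this set. It can only have them if many of its searches have
run into each other, and this requires many queries. The next lemma makes the
first half of this argument precise.

\begin{lemma}\label{lem:bottleneck}
Let $s\ge1$ satisfy $s\log n=o(1/p)$. Suppose that a.a.s.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{bot:i} every tight Hamilton cycle in $F$ has at most $s$ peaks,
and
\item\label{bot:ii} there is a set $Z$ of at most $s$ vertices such that the
descending paths avoiding $Z$ have only $n^{O(1)}$ distinct vertex sets.
\end{enumerate}
Then a.a.s.\ $F$ contains no tight Hamilton cycle.
\end{lemma}

\begin{proof}
For a time $t$, let $\cU_t(\cG)$ be the family of sets $U$ such that
$[n]\setminus U$ can be partitioned into at most $2s$ descending paths, all
of whose windows have time at most~$t$. Deleting $Z$ from these paths leaves
at most $3s$ descending paths. So~\ref{bot:ii} implies that
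$|\cU_t(\cG)|\le M$ for all $t$, where $M=n^{O(s)}$.

Let $z_1,\dots,z_n$ be a tight Hamilton cycle in $F$ with at most $s$ peaks,
and let $t_i$ be the time of the window starting at~$z_i$. Put
$k:=\lfloor1/(4p)\rfloor$. No value occurs more than $w$ times among the
$t_i$, so there is a time $t$ for which $U:=\{z_i\colon t_i>t\}$ satisfies
$k-w\le|U|\le k$. The cyclic sequence $(t_i)$ splits into at most $2s$
monotone intervals. In each of them the vertices outside $U$ form a
descending path, when read in the appropriate direction. Hence
$U\in\cU_t(\cG)$. Moreover, every maximal interval of $U$ contains a peak. So
$U$ is partitioned into at most $s$ tight paths, all of whose edges have time
greater than~$t$.

We show that this is unlikely. Fix $t$ and condition on the first $t$
answers. Then $\cU_t(\cG)$ can only grow when unexposed $r$-sets are added to
$\cG$, and whether it contains $U$ does not depend on the $r$-sets
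inside~$U$. Fix $U$ with $k-w\le|U|\le k$, and let $\Gamma$ be the edge set
of a potential partition of $U$ into at most $s$ tight paths which uses only
unexposed $r$-sets. Let $\cG'$ arise from $\cG$ by resampling the $r$-sets
in~$\Gamma$. Then $\cG'$ has the same conditional distribution as $\cG$, and
it is independent of the event $\Gamma\subset\cG$. On this event we have
$\cG\setminus\Gamma\subset\cG'\subset\cG$. Therefore
\begin{multline*}
  \Prob\big(\Gamma\subset\cG,\ U\in\cU_t(\cG),\ |\cU_t(\cG)|\le M\big)\\
  \le p^{|\Gamma|}\,\Prob\big(U\in\cU_t(\cG'),\ |\cU_t(\cG')|\le M\big)\,.
\end{multline*}
For given $U$ we have
\[
  \sum_\Gamma p^{|\Gamma|}\le|U|!\,2^{|U|}p^{|U|-(r-1)s}
  \le(2kp)^{|U|}n^{rs}\le2^{w-k}n^{rs}\,,
\]
while the probabilities on the right sum over all $U$ to at most~$M$. Summing
also over $t\le n^r$, we obtain $2^{w-k}n^{O(s)}=o(1)$.
\end{proof}

We first treat $r=3$, where single edges serve as windows.

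\begin{proof}[Proof of Theorem~\ref{thm:lower}\ref{low:c}]
By~\ref{low:a} we may assume that $p^{-5/2}/\log n\ge n/p$. Then we can choose
$E$ with $p(T+n)=o(E)$ and $E=o(p^{-3/2}/\log n)$, and $s\ge1$ with
$E\sqrt p=o(s)$ and $s\log n=o(1/p)$. Let $w:=1$.

Call a query $\{x,y,z\}$ \emph{$z$-closing} if each of the pairs $xz$ and
$yz$ lies in an earlier edge of~$F$. Let $Z$ be the set of vertices $z$ for
which some edge of $F$ is $z$-closing. At most $3E\sqrt p$ vertices have
degree at least $p^{-1/2}$ in~$F$. While the degree of $z$ is at most
$\delta$, at most $2\delta^2$ queries can be $z$-closing. So at most
$2p^{-1/2}\deg_F(z)$ such queries are made while this degree is below
$p^{-1/2}$. Summing over $z$ gives at most $6Ep^{-1/2}$ queries, each of
which succeeds with probability~$p$. Hence $\Exp|Z|\le9E\sqrt p$, and a.a.s.\
$|Z|\le s$.

A peak of a cycle in $F$ is an edge which is later than both its neighbours,
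so its middle vertex lies in~$Z$. This gives~\ref{bot:i} of
Lemma~\ref{lem:bottleneck}. Next let $yzxv$ and $yzx'v'$ be descending paths
with $x\ne x'$, where $\tau(\{y,z,x\})<\tau(\{y,z,x'\})$, say. Then the
earlier edges $\{y,z,x\}$ and $\{z,x',v'\}$ show that $\{y,z,x'\}$ is
$z$-closing. So a descending path avoiding $Z$ is determined by its first two
vertices, its length and its last vertex. This gives~\ref{bot:ii}.
\end{proof}

For larger $r$, tight paths can part and meet again by exchanging
neighbouring vertices. We therefore control only their vertex sets.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\ref{low:b}]
Put $w:=2r$, $D:=np\log n$,
\[
  E:=\lceil n^{r/2}D^{-3r-2}\rceil\qquad\text{and}\qquad
  s:=D^{6r+1}\big(1+E^2n^{1-r}\big)\,.
\]
The bound on $p$ gives $D^{6r+2}=o(n)$. It follows that $p(T+n)=o(E)$ and
$sp\log n=sD/n=o(1)$.

For an edge $f$ of a subhypergraph $J\subset\cG$, let $\nu_J(f)$ be the
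number of vertices of $f$ which lie in no earlier edge of~$J$. Call $J$
\emph{rare} if it has between $1$ and $6r$ edges and no isolated vertex, and
either $e(J)\ge v(J)$, or $J$ has distinct edges $f,f'\in F$ with
\begin{equation}\label{eq:rare}
  \nu_J(f)+\nu_J(f')\ge v(J)-e(J)+r+1\,.
\end{equation}
We count rare subhypergraphs edge by edge in order of time, as is customary
for the subgraph query problem (see~\cite{CFGH}).

\begin{claim}\label{cl:rare}
A.a.s.\ there are $o(s)$ rare subhypergraphs.
\end{claim}
\begin{proof}
A.a.s.\ every $(r-1)$-set lies in at most $D$ edges. So it suffices to count
in the hypergraph $\cG^*$ of the edges found before this bound is first
violated. Fix one of the $O(1)$ patterns $J$ with ordered edges
$f_1,\dots,f_{e(J)}$, two of which are marked as $f,f'$ in the second case.
Let $\nu_i$ be the number of vertices of $f_i$ outside
$f_1\cup\dots\cup f_{i-1}$. Let $N_i$ count the embeddings of
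$f_1,\dots,f_i$ into $\cG^*$ with increasing times which map marked edges
into $F$, and put $N_0:=1$.

If $\nu_i\ge1$, then $N_i\le r!\,Dn^{\nu_i-1}N_{i-1}$. If $\nu_i=0$, then an
embedding counted by $N_{i-1}$ determines the image of $f_i$, which must be
unexposed at the moment when that embedding is completed. So
$\Exp N_i\le p\,\Exp N_{i-1}\le Dn^{\nu_i-1}\Exp N_{i-1}$. For a marked edge
we use $N_i\le r!\,EN_{i-1}$ instead. Now multiply these bounds and note that
$\sum_i(\nu_i-1)=v(J)-e(J)$. In the first case the expected number of
embeddings is $O(D^{6r})$. In the second it is
\[
  O\big(D^{6r}E^2n^{v(J)-e(J)+2-\nu_J(f)-\nu_J(f')}\big)
  =O\big(D^{6r}E^2n^{1-r}\big)\,.
\]
As $D\to\infty$, Markov's inequality proves the claim.
\end{proof}

We verify~\ref{bot:i} of Lemma~\ref{lem:bottleneck}. Let $e_1,\dots,e_n$ be
the edges of a tight Hamilton cycle in $F$, and suppose that the windows
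starting with $e_i,\dots,e_j$ form a peak. These windows have a common
earliest edge $e_a$, where $j\le a\le i+w-1$. The edges $e_{i-1}$ and
$e_{j+w}$ are earlier than $e_a$, and all other edges between them are later.
The distances $a-(i-1)$ and $j+w-a$ are at most $2r$, and their sum
exceeds~$2r$. So one of $e_{i-1},e_{j+w}$ is disjoint from~$e_a$. The subpath
$J$ between this edge and $e_a$ has $v(J)-e(J)=r-1$, and both its end edges
have $\nu_J=r$. Hence $J$ is rare. Its later end edge $e_a$ determines the
peak, so~\ref{bot:i} follows from Claim~\ref{cl:rare}.

For~\ref{bot:ii}, let $Z$ be the set of vertices of rare subhypergraphs, so
that a.a.s.\ $|Z|\le s$. In the next two claims, edges are compared as
unordered sets.

\begin{claim}\label{cl:meet}
Two descending paths $P$ and $P'$ which avoid $Z$, have $3r$ edges each, and
have the same first edge, have a further edge in common.
\end{claim}
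\begin{proof}
Suppose not. Let $f$ and $f'$ be the earliest edges of $P$ and~$P'$. They
belong to $F$ and lie in the last windows of their paths, so they are
disjoint from the first edge. We may assume that $\tau(f)<\tau(f')$. Put
$J:=P\cup P'$ and $a:=|f'\cap V(P)|$. Then $\nu_J(f)=r$ and
$\nu_J(f')\ge r-a$. Start from $P$, where $v(P)-e(P)=r-1$, and add the
remaining edges of $P'$ in their order along~$P'$. Each adds at most its last
vertex, and the $a$ edges which end in a vertex of $f'\cap V(P)$ add none. So
$v(J)-e(J)\le r-1-a$, and~\eqref{eq:rare} holds. Thus $J$ is rare, which is
impossible as it avoids~$Z$.
\end{proof}

\begin{claim}\label{cl:same}
Two tight paths $P$ and $P'$ which avoid $Z$, have at most $3r$ edges each,
and have the same first edge and the same last edge, have the same vertex
set.
\end{claim}
\begin{proof}
Otherwise we may let $y$ be the last vertex of $P'$ outside~$P$. It lies in
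neither the first nor the last edge. So it lies in $r$ edges of $P'$, none of
which belongs to~$P$. When we add the edges of $P'$ to $P$ in order, the last
$r-1$ of these add no vertex. Hence $e(P\cup P')\ge v(P\cup P')$, and
$P\cup P'$ is rare, a contradiction.
\end{proof}

Consider two descending paths avoiding $Z$ with the same length and the same
first edge. If they have at least $3r$ edges, then by Claim~\ref{cl:meet}
they share another of their first $3r$ edges. By Claim~\ref{cl:same} the
initial segments ending with this edge have the same vertex set, and hence
the same length. We repeat the argument from this edge until fewer than $3r$
edges remain. It follows that each path has at most $3r$ vertices outside the
other. Thus the first edge and the length leave only $O(n^{6r})$
possibilities for the vertex set. This proves~\ref{bot:ii}, and
Lemma~\ref{lem:bottleneck} completes the proof.
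\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\paragraph{\bf Uncovered edges.}
The proof of Theorem~\ref{thm:lower} bounds the number of positive answers.
For $1/n\le p\le n^{-1+o(1)}$, any strategy a.a.s.\ has to uncover
$n^{r/2-o(1)}$ edges before these contain a tight Hamilton cycle. So the
theorem of Ferber, Krivelevich, Sudakov and Vieira~\cite{FKSV}, by which
$(1+o(1))n$ edges suffice in graphs, does not extend to tight cycles for any
$r\ge3$.

\smallskip
\paragraph{\bf Intermediate densities.}
Let $r\ge4$ and $p=n^{-\alpha+o(1)}$. The exponents in our two theorems agree
for $\alpha\le2/r$ and for $\alpha=1$. In between we have not determined the
optimal running time.

\begin{question}
For $r\ge4$ and $2/r<\alpha<1$, how many queries are needed to find a tight
Hamilton cycle in $\Gr(n,n^{-\alpha})$?
\end{question}

\paragraph{\bf The threshold.}
Our reservoir has $\Theta(1/p)$ vertices when $p$ is small, and making one of
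them optional uses $\Theta(L^2)$ further vertices. This is why we need
$p\ge CL^2/n$. Theorem~\ref{thm:lower} applies down to $p=1/n$, but a bound
on queries cannot exclude polynomial time. The question of Dudek and
Frieze~\cite{DF} therefore remains open at the threshold itself.

\end{document}
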